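\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title{A short proof of the mean field limit for Brownian particles
with Coulomb repulsion in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
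Li, Liu and Yu proved that, for Brownian particles with Coulomb repulsion in
3D, every limit of the empirical measures is almost surely a weak solution of
the nonlinear Fokker--Planck equation. We give a short proof which uses neither
entropy nor Fisher information. All the a priori estimates come from one
application of It\^o's formula, to the pair potential $g+\log(1+g)$, where $g$
is the Coulomb potential. The initial density only needs to have finite energy.
As a complement, we recover the almost sure energy bound, and we obtain
propagation of chaos in path space for every bounded initial density.
\end{abstract}

\section{Introduction}

A large system of weakly interacting particles is expected to be described by
a single particle moving in the field generated by its own law. When the force
is Lipschitz, this mean field description is justified by a classical coupling
argument \cite{sznitman}. When the force is singular, one must also show that
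close encounters between particles have a negligible effect. Charged particles
in a heat bath are a basic example.

We study the system in $\R^3$
\begin{equation}\label{model}
dX_t^{i,N}=\frac1N\sum_{j\ne i}F(X_t^{i,N}-X_t^{j,N})\,dt+\sqrt2\,dB_t^i,
\qquad i=1,\dots,N,
\end{equation}
where
\[
g(x)=\frac1{4\pi|x|},\qquad F(x)=-\nabla g(x)=\frac{x}{4\pi|x|^3}.
\]
The $B^i$ are independent standard Brownian motions. The initial positions are
i.i.d.\ with a probability density $\rho_0$ and are independent of the $B^i$.
We fix $T>0$, write $\cC=C([0,T];\R^3)$, and regard the empirical measure
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{X^{i,N}}
\]
as a random element of $\bfP(\cC)$, the space of probability measures on $\cC$
with the weak topology. The limiting equation is
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla h),\qquad h=g*\rho,\qquad
\rho|_{t=0}=\rho_0,
\end{equation}
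and the Coulomb energy is $\cE(\rho)=\frac12\iint g(x-y)\,\rho(dx)\rho(dy)$.
Our purpose is to give a short proof of the following result.

\begin{theorem*}[Informal version of Theorem \ref{thm:main}]
If $\cE(\rho_0)<\infty$, then almost surely every time marginal of a limit
point in law of $\mu^N$ has a density, and these densities form a weak solution
to \eqref{pde}.
\end{theorem*}

This is the main theorem of Li, Liu and Yu \cite[Theorem 3.1]{LLY}, who assume
in addition that $\rho_0$ has finite entropy and finite second moment. Their
proof goes through the joint density of the particles. They derive the entropy
dissipation for a regularized Liouville equation and transfer the resulting
Fisher information bound to the true system, to its marginals, and finally to
the random limit. The last transfer rests on a theorem of Hauray and Mischler
\cite{HM} on mixtures of product measures. Sobolev and
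Hardy--Littlewood--Sobolev inequalities then control the singular integrals.

We replace this chain of arguments by the elementary identity
\begin{equation}\label{logid}
\Delta\log(1+f)=\frac{\Delta f}{1+f}-|\nabla\log(1+f)|^2,\qquad f\ge0,
\end{equation}
which we use twice. With $f=g$, the negative square is of order $|x|^{-2}$ near
the origin, which is the size of the force. Together with the energy
dissipation, it absorbs the drift term in It\^o's formula. Thus one Lyapunov
function excludes collisions, gives tightness and controls the singularity.
With $f$ a solution of the backward heat equation, the same identity shows that
the limit has a density at every time. Apart from textbook stochastic calculus
and weak convergence, the only result we quote for Theorem \ref{thm:main} is
Sznitman's tightness criterion.

The same tools give the following complement.

\begin{theorem*}[Informal version of Proposition \ref{pro:energy} and
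Theorem \ref{thm:chaos}]
The energy of a limit point almost surely never exceeds $\cE(\rho_0)$. If
$\rho_0$ is bounded, then propagation of chaos holds in path space.
\end{theorem*}

The energy bound is due to \cite{LLY}, where propagation of chaos was left
conditional on a space-time $L^2$ estimate. Li and Liu \cite{LL} recently
proved that estimate and the convergence in path space, for $\rho_0\in H^m$,
$m>3/2$, with finite entropy and second moment.

We now describe the related work and the origin of the ideas used here. The
closest work after \cite{LLY} is \cite{LL}. It passes the dissipation of the
force to the limit by duality, as we do in Lemma \ref{lem:limit}. It also
applies It\^o's formula to a truncated logarithm of the distance between
particles. However, \cite{LL} takes the theorem of \cite{LLY} as an input, and
bounds the drift term of the logarithm by Hardy's inequality and the Fisher
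information. The point of Proposition \ref{pro:lyap} is that the logarithmic
estimate closes by itself. Noncollision was proved through the energy by Liu
and Yang \cite{LY}, and the Fisher information method comes from Fournier,
Hauray and Mischler \cite{FHM}. Negative moments of the distance between two
particles were obtained from It\^o's formula for the planar Keller--Segel model
by Fournier and Jourdain \cite{FJ}; see also \cite{FT}. The symmetrization of
the nonlinear term is taken from \cite{LLY} and is classical for vortices
\cite{schochet}. Lemma \ref{lem:density} is a version of the known absolute
continuity of diffusions with square integrable drift \cite{follmer}. Finally,
modulated energy and relative entropy methods \cite{serfaty,JW,BJW,WZ} give
rates of convergence, in \cite{WZ} for the 3D Coulomb force. They are stability
estimates around a sufficiently regular solution, which is not assumed to exist
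in Theorem \ref{thm:main}.

Section \ref{sec:setup} contains the estimate for the particle system, and
Section \ref{sec:limit} completes the proof of the main theorem. Section
\ref{sec:chaos}, which is not needed for that proof, treats the energy and
propagation of chaos.

\section{Setup and the basic estimate}\label{sec:setup}

We assume throughout that $\cE(\rho_0)<\infty$. Constants $C$ never depend on
$N$. We adopt the conventions $F(0)=0$ and $g(0)=0$, and we use the bounded,
Lipschitz, odd truncation
\[
F_\e(z)=\frac{z}{4\pi\max(|z|,\e)^3}.
\]
It satisfies $|F_\e|\uparrow|F|$ everywhere as $\e\downarrow0$, and
$|F-F_\e|\le|F|\mathbf 1_{\{|z|<\e\}}$. For $\nu\in\bfP(\cC)$ with time
marginals $\nu_t$, define
\[
A(\nu)=\int_0^T\!\!\iint|F(x-y)|\,\nu_t(dx)\nu_t(dy)\,dt,\qquad
D(\nu)=\int_0^T\ip{\nu_t}{|F*\nu_t|^2}\,dt .
\]
If $A(\nu)<\infty$, the convolution converges absolutely $\nu_t(dx)\,dt$-a.e.
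Otherwise we put $D(\nu)=\infty$.

\subsection{A Lyapunov function for the $N$-particle system}

Write $X_t=(X_t^{1,N},\dots,X_t^{N,N})$ and
$b_i(x)=\frac1N\sum_{j\ne i}F(x_i-x_j)$. Then
$b_i(X_t)=(F*\mu_t^N)(X_t^{i,N})$. For an even function
$w\in C^2(\R^3\setminus\{0\})$, set
\[
V_w(x)=\frac1{2N^2}\sum_{i\ne j}w(x_i-x_j),\qquad
a_i^w(x)=\frac1N\sum_{j\ne i}\nabla w(x_i-x_j),
\]
so that $\nabla_{x_i}V_w=a_i^w/N$. As long as there is no collision, It\^o's
formula reads
\begin{equation}\label{ito}
dV_w(X_t)=\Big[\frac1N\sum_i a_i^w\cdot b_i
+\frac1{N^2}\sum_{i\ne j}\Delta w(x_i-x_j)\Big](X_t)\,dt
+\frac{\sqrt2}N\sum_i a_i^w(X_t)\cdot dB_t^i .
\end{equation}

\begin{proposition}\label{pro:lyap}
For every $N\ge2$, system \eqref{model} has a unique global strong solution,
and almost surely no collision occurs. Moreover,
\begin{equation}\label{basic}
\E\big[A(\mu^N)+D(\mu^N)\big]\le C\big(T+\cE(\rho_0)\big).
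\end{equation}
\end{proposition}

\begin{proof}
Let $u=\log(1+g)$. Away from the origin $g$ is harmonic, so \eqref{logid} gives
\[
0\le u\le g,\qquad \Delta u=-|\nabla u|^2,\qquad
|\nabla u(z)|=\frac1{|z|(1+4\pi|z|)} .
\]
Put $S(x)=N^{-2}\sum_{i\ne j}|\nabla u(x_i-x_j)|^2$. By the Cauchy--Schwarz
inequality, $\frac1N\sum_i|a_i^u|^2\le S$. Take $w=g+u$, for which
$a_i^w=a_i^u-b_i$. The bracket in \eqref{ito} is then
\begin{equation}\label{drift}
\frac1N\sum_i\big(a_i^u\cdot b_i-|b_i|^2\big)-S
\le\frac1{2N}\sum_i\big(|a_i^u|^2-|b_i|^2\big)-S
\le-\frac12\Big(\frac1N\sum_i|b_i|^2+S\Big).
\end{equation}

Let $\tau_k$ be the first time at which two particles are within distance
$1/k$. Before $\tau_k$ we may replace $F$ by the Lipschitz function $F_{1/k}$.
Hence there is a unique strong solution up to $\lim_k\tau_k$. The stochastic
integrand in \eqref{ito} is bounded before $\tau_k$, so
\begin{equation}\label{stopped}
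\E V_w(X_{t\wedge\tau_k})
+\frac12\,\E\int_0^{t\wedge\tau_k}\Big(\frac1N\sum_i|b_i|^2+S\Big)(X_s)\,ds
\le\E V_w(X_0)\le2\cE(\rho_0).
\end{equation}
On $\{\tau_k\le t\}$ we have $V_w(X_{\tau_k})\ge k/(4\pi N^2)$. Therefore
$\bbP(\tau_k\le t)\le8\pi N^2\cE(\rho_0)/k$, and $\tau_k\uparrow\infty$ almost
surely. Now let $k\to\infty$ in the integral in \eqref{stopped}, with $t=T$.
Since $|F|\le C(1+|\nabla u|^2)$, we obtain \eqref{basic}.
\end{proof}

\subsection{Tightness of the empirical measures}

We recall two facts from \cite[Proposition 2.2]{sznitman} on exchangeable
random variables $Z^{1,N},\dots,Z^{N,N}$ in a Polish space. The laws of their
empirical measures are tight if and only if the laws of $Z^{1,N}$ are tight.
Their empirical measures converge in probability to a deterministic measure $m$
if and only if the law of $(Z^{1,N},Z^{2,N})$ converges weakly to $m\otimes m$.
The second fact is used only in Section \ref{sec:chaos}.

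\begin{lemma}\label{lem:tight}
The laws of $\mu^N$ are tight in $\bfP(\bfP(\cC))$.
\end{lemma}

\begin{proof}
By uniqueness, the particles are exchangeable. The process
$X_0^{1,N}+\sqrt2B^1$ has a fixed law. The remaining part
$\int_0^{\cdot}b_1(X_s)\,ds$ of $X^{1,N}$ starts at $0$, and its
$\frac12$-H\"older seminorm is at most $(\int_0^T|b_1(X_s)|^2ds)^{1/2}$. The
second moment of this bound is $\E D(\mu^N)\le C$. By the Arzel\`a--Ascoli
theorem, the laws of $X^{1,N}$ are tight.
\end{proof}

\section{Limit points are almost surely weak solutions}\label{sec:limit}

We use the notion of solution of \cite[Definition 3.1]{LLY}, restricted to
probability densities.\footnote{The sign of the interaction term in
\eqref{weak} is the one dictated by \eqref{pde}, and it agrees with the
symmetrized equation proved in \cite[Proposition 3.1]{LLY}.}

\begin{definition}\label{def:weak}
A family of probability densities $\rho\in L^\infty(0,T;L^1(\R^3))$ is a weak
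solution to \eqref{pde} if $t\mapsto\rho_t\,dx$ is weakly continuous on
$[0,T]$, if $\rho\nabla h\in L^1((0,T)\times\R^3)$, and if for all $t\in[0,T]$
and $\phi\in C_c^2(\R^3)$,
\begin{equation}\label{weak}
\ip{\rho_t}{\phi}=\ip{\rho_0}{\phi}
+\int_0^t\ip{\rho_s}{\Delta\phi-\nabla h_s\cdot\nabla\phi}\,ds .
\end{equation}
\end{definition}

Let $\mathcal T=C_c^\infty([0,T]\times\R^3)$. For $\nu\in\bfP(\cC)$ with
$A(\nu)<\infty$, a vector field $\xi\in\mathcal T^3$ and $\phi\in\mathcal T$,
define
\begin{align*}
J_t(\nu,\xi)&=\int_0^t\ip{\nu_s}{\xi_s\cdot(F*\nu_s)}\,ds,\\
M_t(\nu,\phi)&=\ip{\nu_t}{\phi_t}-\ip{\rho_0}{\phi_0}
-\int_0^t\ip{\nu_s}{\partial_s\phi+\Delta\phi}\,ds-J_t(\nu,\nabla\phi).
\end{align*}
We begin with two deterministic lemmas. The first says that a bound on $A+D$
is enough to pass to the limit.

\begin{lemma}\label{lem:limit}
Suppose that $\nu^n\to\nu$ in $\bfP(\cC)$ and $A(\nu^n)+D(\nu^n)\le R$ for all
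$n$. Then $A(\nu)\le R$, $D(\nu)\le R$, and
$M_t(\nu^n,\phi)\to M_t(\nu,\phi)$ for all $t\in[0,T]$ and
$\phi\in\mathcal T$.
\end{lemma}

\begin{proof}
For every $s$ we have $\nu_s^n\otimes\nu_s^n\to\nu_s\otimes\nu_s$ weakly. Hence
$\int_0^t\iint\Psi\,d\nu_s^nd\nu_s^n\,ds$ converges to the corresponding
integral for $\nu$ whenever $\Psi(s,x,y)$ is bounded and continuous. Taking
$\Psi=|F_\e(x-y)|$ and letting $\e\downarrow0$ gives $A(\nu)\le R$.

Since $F$ is odd,
\[
J_t(\nu,\xi)=\frac12\int_0^t\!\!\iint
\big(\xi_s(x)-\xi_s(y)\big)\cdot F(x-y)\,\nu_s(dx)\nu_s(dy)\,ds ,
\]
and likewise for $\nu^n$. Replacing $F$ by $F_\e$ makes the integrand bounded
and continuous. It changes the integrand by at most
$\e\|\nabla\xi\|_\infty|F(x-y)|$, and thus changes the integral by at most
$\e\|\nabla\xi\|_\infty R$, for $\nu$ and for every $\nu^n$. It follows that
$J_t(\nu^n,\xi)\to J_t(\nu,\xi)$, and so $M_t(\nu^n,\phi)\to M_t(\nu,\phi)$.

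Finally, the Cauchy--Schwarz inequality
$|J_T(\nu^n,\xi)|^2\le R\int_0^T\ip{\nu_s^n}{|\xi_s|^2}\,ds$ passes to the limit
for every $\xi\in\mathcal T^3$. By the Riesz representation theorem, the
integrable field $F*\nu_s$ belongs to $L^2(\nu_s(dx)\,ds)$, with
$D(\nu)\le R$.
\end{proof}

The second lemma provides the density.

\begin{lemma}\label{lem:density}
Suppose that $A(\nu)+D(\nu)<\infty$, and that $M_t(\nu,\phi)=0$ for all
$t\in[0,T]$ and all $\phi$ in a subset of $\mathcal T$ which is dense for the
$C^2$ norm. Then $\nu_t$ has a density $\rho_t$ for every $t\in[0,T]$, and
$\rho$ is a weak solution to \eqref{pde}.
\end{lemma}

\begin{proof}
Since $A(\nu)<\infty$, the linear form $M_t(\nu,\cdot)$ is continuous for the
norm of $C^2([0,t]\times\R^3)$. By approximation, it vanishes on every $C^2$
function that tends to zero at spatial infinity together with its first and
second derivatives. Taking $t=0$ gives $\nu_0=\rho_0\,dx$.

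Let $t>0$ and $0\le f\in C_c^\infty(\R^3)$, and choose
$\phi_s=\log(1+e^{(t-s)\Delta}f)$. By \eqref{logid},
$\partial_s\phi+\Delta\phi=-|\nabla\phi|^2$. Thus $M_t(\nu,\phi)=0$ becomes
\begin{align*}
\ip{\nu_t}{\log(1+f)}
&=\ip{\rho_0}{\log(1+e^{t\Delta}f)}
+\int_0^t\ip{\nu_s}{\nabla\phi\cdot(F*\nu_s)-|\nabla\phi|^2}\,ds\\
&\le(4\pi t)^{-3/2}\|f\|_1+\tfrac14D(\nu).
\end{align*}
Let $Z$ be a compact Lebesgue null set and let $L>0$. We can take $f=L$ on $Z$
with $\|f\|_1$ arbitrarily small, so that $\nu_t(Z)\log(1+L)\le D(\nu)/4$.
Letting $L\to\infty$ gives $\nu_t(Z)=0$. By inner regularity, $\nu_t$ has a
density $\rho_t$.

The curve $t\mapsto\nu_t$ is weakly continuous because $\nu$ is a measure on
continuous paths. Moreover, $\nabla h=-F*\rho$, so
$\|\rho\nabla h\|_{L^1((0,T)\times\R^3)}\le A(\nu)$. For time-independent
$\phi$, the identity $M_t(\nu,\phi)=0$ is \eqref{weak}.
\end{proof}

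We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\rho_0$ be a probability density on $\R^3$ with $\cE(\rho_0)<\infty$. Then
the laws of $\mu^N$ are tight, and any limit point in law $\mu$ almost surely
has the following properties. For every $t\in[0,T]$, the marginal $\mu_t$ has a
density $\rho_t$. The family $\rho$ is a weak solution to \eqref{pde} in the
sense of Definition \ref{def:weak}, and
$\int_0^T\!\int\rho|\nabla h|^2\,dx\,dt<\infty$.
\end{theorem}

\begin{proof}
Tightness is Lemma \ref{lem:tight}. For $\phi\in\mathcal T$, It\^o's formula
gives
\[
M_t(\mu^N,\phi)=\ip{\mu_0^N-\rho_0}{\phi_0}
+\frac{\sqrt2}N\sum_i\int_0^t\nabla\phi_s(X_s^{i,N})\cdot dB_s^i .
\]
By independence and Doob's inequality,
\begin{equation}\label{mart}
\E\sup_{t\le T}|M_t(\mu^N,\phi)|^2\le C_\phi/N .
\end{equation}

Take a subsequence along which $\mu^N\to\mu$ in law, so sparse that
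$\sum1/N<\infty$. By Skorokhod's representation theorem, we may assume that
$\mu^N\to\mu$ almost surely. This is harmless, because \eqref{basic} and
\eqref{mart} depend only on the law of $\mu^N$, and the hypotheses of Lemma
\ref{lem:density} for a countable set of test functions define a Borel subset
of $\bfP(\cC)$.

Fix a countable set $\mathcal T_0\subset\mathcal T$ which is dense for the
$C^2$ norm. By \eqref{basic} and Fatou's lemma, and by summing \eqref{mart}
over the subsequence, we have almost surely
\[
\liminf_N\big[A(\mu^N)+D(\mu^N)\big]<\infty,\qquad
\sup_{t\le T}|M_t(\mu^N,\phi)|\to0\quad\text{for all }\phi\in\mathcal T_0 .
\]
Fix such an outcome, and apply Lemma \ref{lem:limit} along a further
subsequence on which $A+D$ is bounded. We find that $A(\mu)+D(\mu)<\infty$ and
that $M_t(\mu,\phi)=0$ for all $t\in[0,T]$ and $\phi\in\mathcal T_0$. Lemma
\ref{lem:density} now applies, and
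$\int_0^T\!\int\rho|\nabla h|^2=D(\mu)<\infty$.
\end{proof}

\begin{remark}
The argument uses $d=3$ in the bound $|F|\le C(1+|\nabla u|^2)$. In dimension
$d\ge4$, the function $|\nabla u|^2$ is still of order $|x|^{-2}$ near the
origin, while the force is of order $|x|^{1-d}$.
\end{remark}

\section{Comments on the energy and on propagation of chaos}\label{sec:chaos}

Other choices of $w$ in \eqref{ito} give further information. The choice $w=g$
yields the energy bound of \cite[Proposition 3.2]{LLY} in 3D, by essentially
the argument given there.

\begin{proposition}\label{pro:energy}
Any limit point $\mu$ satisfies $\sup_{t\le T}\cE(\mu_t)\le\cE(\rho_0)$ almost
surely.
\end{proposition}

\begin{proof}
By \eqref{ito}, $\cE(\mu_t^N)=V_g(X_t)$ is at most $\cE(\mu_0^N)$ plus a
martingale whose quadratic variation at time $T$ is $2D(\mu^N)/N$. By
\eqref{basic} and Doob's inequality, this martingale tends to zero uniformly in
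probability. The law of large numbers for $U$-statistics with an integrable
kernel \cite{hoeffding} gives $\cE(\mu_0^N)\to\cE(\rho_0)$ in probability.
Hence
\begin{equation}\label{energyprob}
\bbP\Big(\sup_{t\le T}\cE(\mu_t^N)>\cE(\rho_0)+\delta\Big)\to0
\qquad\text{for every }\delta>0 .
\end{equation}
Since $g(z)$ is the increasing limit of the bounded continuous functions
$|z||F_\e(z)|$, the map $\nu\mapsto\sup_t\cE(\nu_t)$ is lower semicontinuous.
The portmanteau theorem concludes the proof.
\end{proof}

For bounded data, which automatically have finite energy, the limit can be
identified by a maximum principle.

\begin{lemma}\label{lem:unique}
Suppose that $\Lambda=\|\rho_0\|_\infty<\infty$. Then \eqref{pde} has exactly
one bounded weak solution $\bar\rho$. It satisfies $\bar\rho\le\Lambda$, and for
any limit point $\mu$, almost surely $\mu_t=\bar\rho_t\,dx$ for all $t$.
\end{lemma}

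\begin{proof}
\textbf{Step 1.} We show that the density $\rho$ of a limit point is almost
surely bounded by $\Lambda$. Let $v=F*\rho$. Then $\nabla\cdot v=\rho$ and
$\|v_t\|_2^2=2\cE(\rho_t)$. By Theorem \ref{thm:main} and Proposition
\ref{pro:energy}, $(1+\rho)|v|^2$ is integrable on $(0,T)\times\R^3$. Let
$\eta_\e$ be a standard compactly supported mollifier in space, and put
\[
\rho^\e=\eta_\e*\rho,\qquad j^\e=\eta_\e*(\rho v),\qquad r^\e=j^\e-\rho^\e v .
\]
By \eqref{weak}, $\partial_t\rho^\e=\nabla\cdot(\nabla\rho^\e-j^\e)$.

Choose $\beta\in C^2([0,\infty))$ vanishing on $[0,\Lambda]$, with $\beta''>0$
on $(\Lambda,\Lambda+1)$ and $\beta''=0$ elsewhere. Put
$P(r)=\int_0^rs\beta''(s)\,ds\ge0$. The functions $\beta'(\rho_t^\e)$ and
$P(\rho_t^\e)$ have compact support, and $\beta(\rho_0^\e)=0$. Integration by
parts gives
\begin{align*}
\int\beta(\rho_t^\e)\,dx
&=\int_0^t\!\!\int\Big[\nabla P(\rho^\e)\cdot v
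+\beta''(\rho^\e)\nabla\rho^\e\cdot(r^\e-\nabla\rho^\e)\Big]dx\,ds\\
&\le-\int_0^t\!\!\int P(\rho^\e)\rho\,dx\,ds
+\frac14\int_0^t\!\!\int\beta''(\rho^\e)|r^\e|^2\,dx\,ds .
\end{align*}
The first term on the last line is nonpositive. Since
$|j^\e|^2\le\rho^\e\,\eta_\e*(\rho|v|^2)$, and $\rho^\e\le\Lambda+1$ wherever
$\beta''(\rho^\e)\ne0$, the last integrand is at most
$C(\eta_\e*(\rho|v|^2)+|v|^2)$. This majorant converges in $L^1$, and
$r^\e\to0$ a.e., so the last integral tends to zero. By Fatou's lemma,
$\int\beta(\rho_t)\,dx=0$, that is, $\rho_t\le\Lambda$. In particular, a bounded
weak solution exists.

\textbf{Step 2.} For any weak solution, solving the equation for $\rho^\e$ and
letting $\e\to0$ gives Duhamel's formula
$\rho_t=e^{t\Delta}\rho_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(\rho_sv_s)\,ds$.
Write $\|f\|=\|f\|_1+\|f\|_\infty$, and note that
$\|F*f\|_\infty\le C\|f\|$. Two bounded weak solutions therefore satisfy
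\[
\|\rho_t-\tilde\rho_t\|\le C\int_0^t(t-s)^{-1/2}\|\rho_s-\tilde\rho_s\|\,ds ,
\]
and they coincide by Gr\"onwall's lemma.
\end{proof}

To identify the law of the paths, we need the uniform integrability of the
force. We follow the scheme of \cite[Section 3]{LL}, with a small negative
power in place of the truncated logarithm, and with a stopping time defined by
the energy.

\begin{theorem}\label{thm:chaos}
Suppose that $\rho_0$ is a bounded probability density, and let
$\bar v=F*\bar\rho$. Then $\mu^N$ converges in probability in $\bfP(\cC)$ to
the law of the solution of
\begin{equation}\label{mckean}
dY_t=\bar v_t(Y_t)\,dt+\sqrt2\,dB_t,\qquad Y_0\sim\rho_0,
\end{equation}
and $Y_t$ has density $\bar\rho_t$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $Q(x)=N^{-2}\sum_{i\ne j}|x_i-x_j|^{-9/4}$ and
$\sigma=T\wedge\inf\{t:V_g(X_t)\ge\cE(\rho_0)+1\}$. By \eqref{energyprob},
$\bbP(\sigma<T)\to0$. We claim that
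\begin{equation}\label{higher}
\E\int_0^\sigma Q(X_t)\,dt\le C .
\end{equation}
If $r_k$ is the distance from $x_i$ to its $k$th nearest neighbor, then $k+1$
particles lie in a ball of radius $r_k$, and so
$V_g(x)\ge k^2/(16\pi N^2r_k)$. Before $\sigma$ we thus have, for every $i$,
\[
\frac1N\sum_{j\ne i}|x_i-x_j|^{-1/4}
\le\frac CN\sum_{k=1}^{N-1}\Big(\frac Nk\Big)^{1/2}\le C .
\]
Take $w(z)=|z|^{-1/4}$, so that $\Delta w=-\frac3{16}|z|^{-9/4}$ and
$|\nabla w|^2=\frac1{16}|z|^{-1/4}|z|^{-9/4}$. By the Cauchy--Schwarz
inequality, $\frac1N\sum_i|a_i^w|^2\le CQ$ before $\sigma$. The bracket in
\eqref{ito} is therefore at most $-\frac18Q+\frac CN\sum_i|b_i|^2$. For fixed
$N$, the stochastic integrand is bounded before $\sigma$. Since
$0\le w\le1+4\pi g$, taking expectations and using \eqref{basic} proves
\eqref{higher}.

\textbf{Step 2.} Let
$e_i^N=\int_0^T|b_i(X_t)-\bar v_t(X_t^{i,N})|\,dt$. Splitting
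$F=F_\e+(F-F_\e)$ gives
\[
\frac1N\sum_ie_i^N\le\e^{1/4}\int_0^TQ(X_t)\,dt
+\int_0^T\|F_\e*(\mu_t^N-\bar\rho_t)\|_\infty\,dt+T\Lambda\e .
\]
By Lemmas \ref{lem:tight} and \ref{lem:unique}, $\mu_t^N\to\bar\rho_t\,dx$ in
probability for each $t$. Since $F_\e$ is bounded and Lipschitz, the middle term
tends to zero in probability for fixed $\e$. Letting $N\to\infty$ and then
$\e\to0$, and using Step 1, we see that $\frac1N\sum_ie_i^N\to0$ in probability.
By exchangeability,
$\E[1\wedge e_i^N]\le\E[1\wedge\frac1N\sum_je_j^N]\to0$.

\textbf{Step 3.} The field $\bar v$ is bounded and continuous, being the uniform
limit of $F_\e*\bar\rho$. By Step 2, any limit in law of the tight sequence
$(X^{1,N},X^{2,N},B^1,B^2)$ is a weak solution of two copies of \eqref{mckean},
with initial law $\rho_0\otimes\rho_0$ and independent Brownian motions. The
drift is bounded, so Girsanov's theorem shows that the law of such a solution
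is unique. It is therefore the product of two copies of the law of $Y$. The
second fact recalled before Lemma \ref{lem:tight} gives the convergence of
$\mu^N$, and Lemma \ref{lem:unique} identifies the marginals.
\end{proof}

\begin{remark}
If $\rho_0\in H^m(\R^3)$ with $m>3/2$, the strong solution considered in
\cite{LLY,LL} is a bounded weak solution, and hence equals $\bar\rho$. Theorem
\ref{thm:chaos} thus contains the conditional result \cite[Theorem 4.1]{LLY} and
the convergence of $\mu^N$ in \cite[Theorem 1.1]{LL}. We make no uniqueness
claim for initial densities that only have finite energy.
\end{remark}

\end{document}
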